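# The ground-state energy of the renormalized Nelson model: the sharp constant and two further terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state energy of the renormalized $N$-particle Nelson model with coupling constant $\alpha$ up to an error $o(\alpha N)$ as $\alpha N\to\infty$, uniformly in $N$. For massless mesons it equals
$$8\pi^4E_{\rm P}\,\alpha^2N^3+8\pi\alpha N\log(\alpha N)+c\,\alpha N+O\big((\alpha N)^{4/5}\log^2(\alpha N)\big),$$
where $E_{\rm P}$ is the Pekar constant and $c$ is a renormalized zero-point energy. The first term was conjectured by Matte and Møller, whose upper and lower bounds differ by a factor of almost 30. We also show that for large $\alpha N$ the first term alone is a lower bound, for every meson mass.

## 1. Introduction

On $L^2(\mathbb R^{3N})\otimes\mathcal F$, with $p_j=-i\nabla_j$ and $\omega_\mu(k)=\sqrt{k^2+\mu^2}$, let
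$$H_\Lambda=\sum_{j=1}^N\frac{p_j^2}2+d\Gamma(\omega_\mu)+\sqrt\alpha\sum_{j=1}^N\int_{|k|\le\Lambda}\frac{e^{ikx_j}a_k+e^{-ikx_j}a_k^*}{\sqrt{\omega_\mu(k)}}\,dk,$$
$$Q_\Lambda=\alpha N\int_{|k|\le\Lambda}\frac{dk}{\omega_\mu(\omega_\mu+k^2/2)},\qquad E_\Lambda=\inf\operatorname{spec}H_\Lambda+Q_\Lambda .$$
Omitting the uncoupled modes $|k|>\Lambda$ from the field energy, as in [B], does not change $E_\Lambda$. The operators $H_\Lambda+Q_\Lambda$ converge in norm resolvent sense to the renormalized Nelson Hamiltonian [N, MM]. Its ground-state energy is therefore $E=E_\infty=\lim_{\Lambda\to\infty}E_\Lambda$. As in [B, MM], no Pauli principle is imposed.

### Previous results

Bley [B] proved $E\ge-C\alpha^2N^3\log^2(\alpha N)$ for large $\alpha$, and $E\ge-C\alpha^2N^3\log^2N$ for small $\alpha$ and $N\ge2$. The best bounds known to us are those of Matte and Møller [MM]. They proved $E\ge-C\alpha^2N^3$ for all $\alpha$ and $N$, and, for large $\alpha N$,
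$$-256\pi^2\alpha^2N^3-C\alpha N^2\le E\le8\pi^4E_{\rm P}\alpha^2N^3+C(1+\mu+\log(\alpha N))\alpha N^2.$$
Here
$$E_{\rm P}=\inf_{\|v\|=1}\Big\{\|\nabla v\|^2-\iint\frac{|v(x)|^2|v(y)|^2}{|x-y|}\,dx\,dy\Big\}=-0.10851\ldots$$
The two leading coefficients are about $-2527$ and $-84.6$. Matte and Møller expected the second to be correct and left this open.

For the Fröhlich polaron, which needs no counterterm, the leading term is due to [DV, LT] and the quantum correction to [FS, FeS, BS]. For the renormalized Nelson model, Bogoliubov theory has been justified for the dynamics [FLLM].

### New results

Put
$$\lambda=16\pi^3\alpha N,\qquad m=\mu/\lambda,\qquad\omega=\sqrt{-\Delta+m^2}.$$
For real $v\in H^1(\mathbb R^3)$ define
$$\mathcal E_m(v)=\tfrac12\|\nabla v\|^2-\tfrac12\langle v^2,\omega^{-2}v^2\rangle,\qquad e(m)=\inf_{\|v\|=1}\mathcal E_m(v).$$
The function $e$ is nondecreasing and nonpositive. By scaling, $N\lambda^2e(0)=8\pi^4E_{\rm P}\alpha^2N^3$.

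For small $m$ there is a minimizer $u\ge0$, unique up to translation (Lemma 2). It is the ground state of $h=p^2/2+\phi$, where $\phi=-\omega^{-2}u^2$. Let $\nu$ be its eigenvalue, and let $R$ equal $(h-\nu)^{-1}$ on $u^\perp$ and $0$ on $u$. Set
$$S=2uRu,\qquad T(t)=(\omega^2+t^2)^{-1/2}S(\omega^2+t^2)^{-1/2},\qquad P_K=1_{|p|\le K},$$
and
$$b(m)=\lim_{K\to\infty}\Big\{\frac1{2\pi}\int_0^\infty\operatorname{Tr}\log\big(1-P_KT(t)P_K\big)\,dt+\frac{\log K}{2\pi^2}\Big\},$$
$$q(\mu)=\lim_{\Lambda\to\infty}\Big\{\log\Lambda-\int_0^\Lambda\frac{r^2\,dr}{\omega_\mu(r)(2\omega_\mu(r)+r^2)}\Big\}.$$
We show below that both limits exist. One has $q(0)=\log2$.

**Theorem 1.** There are absolute constants $m_0,C>0$ such that, whenever $N\lambda^2\ge C$ and $0\le\mu\le m_0\lambda$,
$$E=N\lambda^2e(m)+\frac\lambda{2\pi^2}\big(\log\lambda-q(\mu)\big)+b(m)\lambda+\mathcal R,$$
where
$$-C\lambda\frac{\log^2(N\lambda)}{(N\lambda)^{1/5}}\le\mathcal R\le C\lambda\frac{\log^2(N\lambda)}{(N\lambda)^{1/5}}+C.$$
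Moreover $e(m)=e(0)+m/(8\pi)+O(m^2)$ and $b(m)=b(0)+O(m^{1/5})$.

Substituting the last two expansions gives the following.

**Corollary.** Fix $\mu\ge0$. As $\alpha N\to\infty$, uniformly in $N\ge1$,
$$E=8\pi^4E_{\rm P}\alpha^2N^3+2\pi^2\mu\,\alpha N^2+8\pi\alpha N\log(\alpha N)+c(\mu)\alpha N+O(N\mu^2)+O_\mu\big((\alpha N)^{4/5}\log^2(\alpha N)\big),$$
where $c(\mu)=8\pi\big(\log(16\pi^3)-q(\mu)\big)+16\pi^3b(0)$. In particular $E/(\alpha^2N^3)\to8\pi^4E_{\rm P}$.

The next theorem gives lower bounds that, like Bley's, are uniform in the mass.

**Theorem 2.** There is an absolute constant $C$ such that the following hold for all $N\ge1$ and all $\mu\ge0$.

(a) If $N\lambda^2\ge C$, then for every $\Lambda\in(0,\infty]$,
$$E_\Lambda\ge N\lambda^2\Big(e(m)-C\frac{\log(N\lambda)}{\sqrt{N\lambda}}\Big).$$

(b) If $\alpha N\ge C$, then $E\ge8\pi^4E_{\rm P}\alpha^2N^3$.

By the Corollary, the constant in (b) is optimal. We do not compute the thresholds, do not claim that the exponent $1/5$ is optimal, and prove nothing new when $\alpha^2N^3$ is small.

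### Method

Sharing the field energy equally among the particles reduces the lower bound to a one-particle semiclassical problem with parameter $\varepsilon=(N\lambda)^{-1/2}$. We localize the particle as in [LT], and then localize in the field variables, an idea used in [A, FS, FeS, BS]. Near a translate of $\phi$, second-order perturbation theory applies.

All other field configurations are controlled by Lemma 5, which we derive from Talagrand's transport inequality. It is a weighted transport–information inequality in the spirit of [GLWY]. Its errors depend only logarithmically on the volume and the cutoff, so both can be large powers of $1/\varepsilon$.

Throughout, $C,c>0$ denote absolute constants, $\|\cdot\|$ is the $L^2$ norm or the operator norm, and $\langle x\rangle=(1+x^2)^{1/2}$. A subscript $y$ or $z$ on $u,\rho,\phi,h,R,S$ denotes translation.

## 2. The ultraviolet cutoff

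The following is a quantitative form of Nelson's argument [N].

**Lemma 1.** Let $\Theta=N\lambda\ge1$. For all $\mu\ge0$ and $C\Theta^4\le r\le\Lambda\le\infty$,
$$|E_\Lambda-E_r|\le C\Theta^6r^{-1/4}.$$
For each $\Lambda\in(0,\infty]$, $E_\Lambda$ is continuous in $\mu$ at $\mu=0$.

*Proof.* Write $H_f=d\Gamma(\omega_\mu)$, $H^0=\sum p_j^2/2+H_f$ and $g=(\alpha/\omega_\mu)^{1/2}$. For $1\le\kappa\le\Lambda<\infty$ put $\beta=1_{\kappa<|k|\le\Lambda}\,g/(\omega_\mu+k^2/2)$. The Gross transformation $\exp\sum_j\int\beta(e^{ikx_j}a_k-e^{-ikx_j}a_k^*)\,dk$ preserves the form domain and acts by
$$a_k\mapsto a_k-\beta\sum_je^{-ikx_j},\qquad p_j\mapsto p_j+A_j+A_j^*,\qquad A_j=\int k\beta e^{ikx_j}a_k\,dk.$$
It therefore maps $H_\Lambda+Q_\Lambda$ to
$$\tilde H_\Lambda=H_\kappa+Q_\kappa+\sum_j\big(p_j\cdot A_j+A_j^*\cdot p_j+A_j^*\cdot A_j+\tfrac12A_j^2+\tfrac12A_j^{*2}\big)+\sum_{i\ne j}V(x_i-x_j),$$
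where $V(x)=\int(\omega_\mu\beta^2-2g\beta)e^{ikx}\,dk$. In $L^2(|k|>r)$ we have
$$\|\omega_\mu^{-1/2}k\beta\|^2\le C\alpha r^{-1},\qquad\|\omega_\mu^{-1/4}k\beta\|^2\le C\alpha r^{-1/2},\qquad\|\omega_\mu\beta^2-2g\beta\|\le C\alpha r^{-3/2}.$$

We use the standard bounds $\|a(f)\Psi\|\le\|\omega_\mu^{-1/2}f\|\|H_f^{1/2}\Psi\|$ and $|V|\le C\|V\|_2(1+p^2)$. For $f,f'$ supported in $|k|\ge1$ we also have
$$|\langle\Psi,a(f)a(f')\Psi\rangle|\le\|\omega_\mu^{-1/4}f\|\,\|\omega_\mu^{-1/4}f'\|\,\langle\Psi,(H_f+1)\Psi\rangle.$$
To see this, let $\mathcal N\le H_f$ count the mesons with $|k|\ge1$. Apply Cauchy–Schwarz and $2\sqrt{\omega_1\omega_2}\le\omega_1+\omega_2$ in each sector of $\mathcal N$. This bounds $\|(\mathcal N+1)^{-1/2}a(f)a(f')\Psi\|$ by the product of the two norms times $\|H_f^{1/2}\Psi\|$, and the claim follows.

Every term of $\tilde H_\Lambda-\tilde H_r$ has a factor with momenta above $r$. Hence
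$$\pm(\tilde H_\Lambda-\tilde H_r)\le C_1\Theta r^{-1/4}(H^0+1),\qquad\kappa\le r\le\Lambda.\tag{2.1}$$
Choose $\kappa=(4C_1\Theta)^4$. Completing the square gives $H_\kappa\ge H^0/2-C\Theta\kappa$. So (2.1) with $r=\kappa$ gives $\tilde H_\Lambda\ge H^0/4-C\Theta^5$ for all $\Lambda\ge\kappa$. Testing with the vacuum gives $E_\Lambda\le Q_\kappa+1\le C\Theta^5$. Thus approximate ground states of $\tilde H_\Lambda$ and $\tilde H_r$ satisfy $\langle H^0+1\rangle\le C\Theta^5$, and (2.1) proves the first claim.

Now fix $\Lambda<\infty$ and let $\mu\to0$. Then $Q_\Lambda$ converges, and $|k|^{-1/2}g$ converges in $L^2(|k|\le\Lambda)$. Together with $H_f\ge d\Gamma(|k|)$, this gives lower semicontinuity of $E_\Lambda$. Trial states with finitely many mesons give upper semicontinuity. The case $\Lambda=\infty$ follows from the uniform estimate just proved. ∎

For the counterterm, note that
$$Q_\Lambda=\frac\lambda{2\pi^2}\int_0^\Lambda\frac{r^2\,dr}{\omega_\mu(2\omega_\mu+r^2)},\qquad0\le\frac1r-\frac{r^2}{\omega_\mu(2\omega_\mu+r^2)}\le\frac{2+\mu}{r^2}.$$
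So $q$ exists and is continuous, and
$$Q_\Lambda=\frac\lambda{2\pi^2}\Big(\log\Lambda-q(\mu)+O\Big(\frac{2+\mu}\Lambda\Big)\Big),\qquad q(\mu)\le\log(2+\mu)+1.\tag{2.2}$$

## 3. The classical problem and the constant $b$

We use the following known facts about $m=0$. The functional $\mathcal E_0$ has a smooth, positive, exponentially decaying minimizer $u^0$, unique up to translation and phase [Li]. For all normalized $v\ge0$,
$$\mathcal E_0(v)\ge e(0)+c\inf_z\|v-u^0_z\|_{H^1}^2.\tag{3.1}$$
This is [FRS, Lemma 2.6], which rests on Lenzmann's nondegeneracy theorem [Le]. The infimum there includes a phase, which for $v\ge0$ can be dropped after changing $c$.

Completing the square gives
$$\tfrac12\|\nabla v\|^2+\langle v^2,f\rangle+\tfrac12\|\omega f\|^2=\mathcal E_m(v)+\tfrac12\|\omega(f+\omega^{-2}v^2)\|^2.\tag{3.2}$$
For normalized real $v,w$, Hardy's inequality gives
$$\|\omega^{-2}(v^2-w^2)\|_\infty\le C\|v-w\|_{H^1}.\tag{3.3}$$

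**Lemma 2.** There is $m_0\in(0,1)$ such that for $0\le m\le m_0$ the functional $\mathcal E_m$ has a minimizer $u=u^m\ge0$ with the following properties.

1. $\mathcal E_m(v)\ge e(m)+c\inf_z\|v-u_z\|_{H^1}^2$ for all normalized $v\ge0$.
2. $\nu\le-c$, and $h-\nu\ge c(1+p^2)$ on $u^\perp$. Also $\|e^{c\langle x\rangle}u\|_{H^2}+\|\langle x\rangle\phi\|_\infty\le C$.
3. $\|u^m-u^0\|_{H^1}+\|R^m-R^0\|_{H^{-1}\to H^1}\le Cm$.
4. $\|S\|\le C$ and $0\le S\le\omega^2$.
5. $e(m)=\nu+\frac12\|\omega\phi\|^2=e(0)+m/(8\pi)+O(m^2)$.

*Proof.* We have
$$\mathcal E_m(v)-\mathcal E_0(v)=\frac12\iint v(x)^2\,\frac{1-e^{-m|x-y|}}{4\pi|x-y|}\,v(y)^2\,dx\,dy,\tag{3.4}$$
and the kernel lies in $[0,m/4\pi]$. Let $Y$ be the space of real $w\in H^1$ that are $L^2$-orthogonal to $u^0$ and to all $\partial_ju^0$. For small $w\in Y$ put
$$v(w)=(1-\|w\|^2)^{1/2}u^0+w,\qquad f_m(w)=\mathcal E_m(v(w)).$$
The space $Y$ is closed and meets the span of the $\partial_ju^0$ only in $0$. So (3.1) implies $f_0''(0)\ge c$ with respect to the $H^1$ norm. By (3.4), $f_m-f_0=O(m)$ in $C^2$.

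Hence, for small $m$, $f_m$ is uniformly convex on a fixed closed ball in $Y$. Its minimizer $w_m$ there is $O(m)$, and $f_m(w)\ge f_m(w_m)+c\|w-w_m\|^2_{H^1}$. Set $u^m=v(w_m)$.

Let $v\ge0$ be normalized, and put $D=\inf_z\|v-u_z^0\|_{H^1}$. Suppose $D$ is below a small fixed constant. Translate $v$ so that $u^0$ is an $L^2$-closest point of the orbit. Then $v=v(w)$ with $w$ in the above ball, so $\mathcal E_m(v)\ge\mathcal E_m(u^m)+c\|v-u^m\|_{H^1}^2$. For all other $v$, (3.1) and (3.4) give
$$\mathcal E_m(v)-\mathcal E_m(u^m)\ge cD^2-m/(8\pi)\ge c'(D+Cm)^2.$$
Since $\mathcal E_m(|v|)\le\mathcal E_m(v)$, it follows that $u^m$ is a minimizer and that (1) holds. Taking $v=|u^m|$ in (1) shows $u^m\ge0$.

By the Euler–Lagrange equation, $u^m$ is a nonnegative eigenfunction of $h$, hence its ground state. By (3.3) and the kernel bound, $\|\phi^m-\phi^0\|_\infty\le Cm$. The potential $\phi^0$ vanishes at infinity, and $\nu^0<0$ is a simple isolated eigenvalue. Bounded perturbation theory and Agmon's estimate now give (2) and (3). The bound on $\phi$ uses $|\phi|\le u^2*(4\pi|x|)^{-1}$.

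The operator $S$ is bounded because $u$ and $R$ are. By (3.2), for real $f\in C_c^\infty$ the function
$$s\mapsto\tfrac12\|\omega(\phi+sf)\|^2+\inf\operatorname{spec}(h+sf)$$
is minimal at $s=0$. Its second derivative there is $\langle f,(\omega^2-S)f\rangle$, which proves (4).

The first identity in (5) is (3.2) with $v=u$ and $f=\phi$. The second follows by evaluating (3.4) at $u^0$ and $u^m$, because the kernel is $m/4\pi+O(m^2|x-y|)$. ∎

For $0\le s\le1$ and $K\ge4$ define
$$B_K(s)=\frac1{2\pi}\int_0^\infty\operatorname{Tr}\log\big(1-sP_KT(t)P_K\big)\,dt\le0.$$

**Lemma 3.** For $0\le m\le m_0$ the limit $b(m)$ exists, and:

1. $B_K(1)=b(m)-\frac{\log K}{2\pi^2}+O(K^{-1/5})$.
2. $B_K(1-\eta)\le(1-\eta)B_K(1)+C\sqrt\eta\log(1/\eta)$ for $0<\eta\le\frac12$.
3. $|b(m)-b(0)|\le Cm^{1/5}$.

*Proof.* Put $\xi_k=e^{ikx}u$ and $\sigma(k)=2\langle\xi_k,R\xi_k\rangle\in[0,C]$. From $(h-\nu)\xi_k=e^{ikx}(k^2/2+k\cdot p)u$ we get
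$$\tfrac14k^2\sigma(k)=1-|\langle u,\xi_k\rangle|^2-\langle R\xi_k,e^{ikx}k\cdot pu\rangle.$$
Here $|\langle u,\xi_k\rangle|\le C/|k|$, and $\|R\xi_k\|\le C\|\langle p+k\rangle^{-2}u\|\le C\langle k\rangle^{-2}\|u\|_{H^2}$. Thus
$$\sigma(k)=4|k|^{-2}+O(|k|^{-3})\qquad(|k|\ge1).\tag{3.5}$$
Lemma 2(4) gives $(1+ct^2)S\le\omega^2+t^2$. Consequently
$$0\le T(t)\le\frac1{1+ct^2},\qquad\operatorname{Tr}T(t)=\int\frac{\sigma(k)}{\omega(k)^2+t^2}\frac{dk}{(2\pi)^3}\le C.\tag{3.6}$$

Let $j(x)=-\log(1-x)-x\ge0$ and $J[T]=\frac1{2\pi}\int_0^\infty\operatorname{Tr}j(T(t))\,dt$. Then
$$B_K(s)=-sI_K-J[sP_KTP_K],\qquad I_K=\frac14\int_{|k|\le K}\frac{\sigma(k)}{\omega(k)}\frac{dk}{(2\pi)^3}.$$
Suppose two families $T,T'$ satisfy the two bounds in (3.6), and $\sup_t\|T(t)-T'(t)\|_1\le C\eta$ in trace norm, with $\eta\le\frac12$. Since $j(x)\le-x\log(1-x)$, we have $\operatorname{Tr}j(T(t))\le C\log(1+1/(ct^2))$, which is integrable. Since $j'(x)=x/(1-x)$, differentiating along the segment from $T$ to $T'$ gives $|\operatorname{Tr}j(T(t))-\operatorname{Tr}j(T'(t))|\le C\eta/t^2$. Splitting the integral at $t=\sqrt\eta$ yields
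$$|J[T]-J[T']|\le C\sqrt\eta\log(1/\eta).\tag{3.7}$$
This proves (2).

By (3.5), $I_K-\frac{\log K}{2\pi^2}$ converges at rate $1/K$. Also $\operatorname{Tr}(1-P_K)T(t)\le C/K$, so $\|T-P_KTP_K\|_1\le CK^{-1/2}$. With (3.7) this proves the existence of $b(m)$ and (1).

For (3), write $T=2Z^*\langle p\rangle R\langle p\rangle Z$ with $Z=\langle p\rangle^{-1}u(\omega^2+t^2)^{-1/2}$. The Hilbert–Schmidt norm of $\langle p\rangle^{-1}f|p|^{-1}$ is at most $C\|f\|$. The $L^2$ norm of $(k^2+t^2)^{-1/2}-(k^2+m^2+t^2)^{-1/2}$ is at most $C\sqrt m$. By Lemma 2(3), therefore, $\|T^m-T^0\|_1\le C\sqrt m$, and (3.7) gives $|J[T^m]-J[T^0]|\le Cm^{1/5}$.

Finally, $|\sigma^m-\sigma^0|\le C\min(m,|k|^{-3})$ and $0\le|k|^{-1}-\omega^{-1}\le m/k^2$. Hence $|I_K^m-I_K^0|\le Cm^{1/3}$ uniformly in $K$. ∎

## 4. The Gaussian representation and a transport inequality

Assume from now on that $N\lambda^2$ is large, and set
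$$\varepsilon=(N\lambda)^{-1/2},\qquad\ell=\log(1/\varepsilon),\qquad L=\varepsilon^{-2},\qquad K=\varepsilon^{-100},\qquad P=P_K.$$
Then $\varepsilon$ is small and $\lambda\ge\varepsilon^2$. Lemma 1 gives
$$|E_\Lambda-E_{\lambda K}|\le\lambda\varepsilon\qquad(\lambda K\le\Lambda\le\infty).\tag{4.1}$$
By Lemmas 1–3, all quantities in the theorems are continuous at $\mu=0$. **We may therefore assume $m>0$.** No constant below depends on $m$. This section applies to all $m>0$, and also with any smaller cutoff in place of $P$.

Rescale $x\to x/\lambda$ and $k\to\lambda k$, and drop the uncoupled modes. Then $H_{\lambda K}$ becomes $N\lambda^2\mathsf H$, where
$$\mathsf H=\frac1N\sum_{j=1}^N\Big(\frac{p_j^2}2+\Phi(x_j)\Big)+\mathbb F,\qquad\mathbb F=\varepsilon^2d\Gamma(\omega),\qquad\Phi(x)=\varepsilon\int_{|k|\le K}\frac{e^{ikx}a_k+e^{-ikx}a_k^*}{\sqrt{2(2\pi)^3\omega(k)}}\,dk.$$

We use the Schrödinger representation [S]. Fock space becomes $L^2(\mathcal X,\gamma)$. Here $\mathcal X$ is the separable Banach space of real continuous functions that are $o(|x|)$ at infinity, with norm $\sup|\Phi|/\langle x\rangle$. The measure $\gamma$ is centred Gaussian with covariance $\varepsilon^2P/(2\omega)$. The field $\Phi(x)$ acts by multiplication, and $\mathbb F$ has the Dirichlet form
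$$\mathbb F[F]=\frac{\varepsilon^4}2\int\|DF\|^2\,d\gamma,$$
where $D$ is the gradient along $\mathfrak h=PL^2(\mathbb R^3;\mathbb R)$. It suffices to consider real wave functions.

We need two standard identities. First, if $\sum\chi_i^2=1$ and the $D\chi_i$ are bounded, the IMS formula reads
$$\mathbb F[F]=\sum_i\mathbb F[\chi_iF]-\frac{\varepsilon^4}2\int\sum_i\|D\chi_i\|^2F^2\,d\gamma.\tag{4.2}$$
Second, for $f\in\mathfrak h$ a Weyl operator implements the shift
$$\Phi\mapsto\Phi+f,\qquad\mathbb F\mapsto\mathbb F+\langle\omega^2f,\Phi\rangle+\tfrac12\|\omega f\|^2.\tag{4.3}$$

### A norm on fields

For wave functions $v$ and fields $\psi\in\mathcal X$ define
$$\|v\|_+^2=\|v\|_{H^1}^2+L^{-2}\|xv\|^2,\qquad\|\psi\|_*=\sup_{\|v\|_+,\|w\|_+\le1}\Big|\int vw\,\psi\Big|.$$
Clearly $\|\psi\|_*\le\|\psi\|_\infty$. By Sobolev's inequality, $\|\psi\|_*\le C\|\omega\psi\|$ for $\psi\in H^1$. Let $\mathcal B_L$ be the ball of radius $L$ about $0$, and put $M(\Phi)=\sup_{\mathcal B_L}|\Phi|$.

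**Lemma 4.** Let $\mathcal Z=\{\Phi:\|\Phi\|_*>\sqrt\varepsilon\}$. Then $M\in L^2(\gamma)$, and
$$\int\|\Phi\|_*^2\,d\gamma\le C\varepsilon^2\ell^2,\qquad\int_{\mathcal Z}\big(1+M(\Phi)+\|\Phi\|_*\big)\,d\gamma\le\varepsilon^4.$$

*Proof.* Let $f$ be a centred stationary Gaussian field with spectrum in $|k|\le K$ and variance at most $s^2$. Let $n=\lceil\ell\rceil\ge4$. On a cube of side $1/K$, Morrey's and Jensen's inequalities bound $\sup|f|^n$ by $C^n$ times the average of $(|f|+K^{-1}|\nabla f|)^n$. Summing over cubes,
$$\mathbb E\sup_x\frac{|f(x)|^n}{\langle x/L\rangle^n}\le(KL)^3(Cs\sqrt n)^n\le(C's\sqrt\ell)^n.$$
Taking $f=\Phi$ and $s=C\varepsilon K$ gives $\|M\|_{L^n(\gamma)}\le K$.

Next write $\Phi=f_0+\sum_{j=1}^3\partial_jf_j$, with $f_0=(1-\Delta)^{-1}\Phi$ and $f_j=-\partial_jf_0$. Each $f_i$ has variance at most
$$C\varepsilon^2\int_{|k|\le K}|k|^{-1}\langle k\rangle^{-2}\,dk\le C\varepsilon^2\ell.$$
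Integration by parts gives $\|\Phi\|_*\le C\max_i\sup_x|f_i(x)|/\langle x/L\rangle$. So $\|\Phi\|_*$ has $L^n(\gamma)$ norm at most $C\varepsilon\ell$, which proves the first bound.

By Markov's inequality, $\gamma(\mathcal Z)\le(C\sqrt\varepsilon\,\ell)^n$, which is smaller than any fixed power of $\varepsilon$. Cauchy–Schwarz gives the second bound. ∎

For fixed $\psi$, the function $\Phi\mapsto\|\Phi-\psi\|_*$ is a countable supremum of affine functions whose gradients $P(vw)$ satisfy $\|P(vw)\|\le C$. By standard Dirichlet form calculus [BH], it belongs to the form domain, and
$$\big\|D\|\Phi-\psi\|_*\big\|\le C.\tag{4.4}$$

### The transport inequality

We use Talagrand's inequality [T] in its infinite-dimensional form [FU]. Let $\mathbb P$ be a centred Gaussian measure on a separable Banach space, with Cameron–Martin norm $|\cdot|$. Let $\mathbb Q$ be a probability measure with finite relative entropy $\operatorname{Ent}(\mathbb Q|\mathbb P)$. Then there are random elements $G\sim\mathbb P$ and $G+f\sim\mathbb Q$ with $\frac12\mathbb E|f|^2\le\operatorname{Ent}(\mathbb Q|\mathbb P)$.

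**Lemma 5.** Let $V,W:\mathcal X\to\mathbb R$ be Borel and $\gamma$-integrable, and let $\mathcal A\subset\mathcal X$ be Borel. Suppose that
$$V(G+f)+\tfrac12\|\omega f\|^2\ge W(G)\qquad\text{whenever }G\in\mathcal X,\ f\in\mathfrak h,\ G+f\in\mathcal A.$$
Then every bounded normalized $F$ in the form domain that vanishes outside $\mathcal A$ satisfies
$$\mathbb F[F]+\int VF^2\,d\gamma\ge\int W\,d\gamma.$$

*Proof.* Truncating $V$ from below preserves the hypothesis, so we may assume $V$ is bounded below. Set $V=+\infty$ outside $\mathcal A$.

Let $\mathbb P$ be the law of the stationary Ornstein–Uhlenbeck process $(\Phi_t)_{t\in\mathbb R}$ with semigroup $e^{-t\mathbb F}$, realized for instance on $L^2(\mathbb R,e^{-|t|}dt;\mathcal X)$. Its covariance is $\varepsilon^2P(2\omega)^{-1}e^{-\varepsilon^2\omega|t-s|}$. Its Cameron–Martin space therefore consists of $\mathfrak h$-valued paths, with
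$$|f|^2=\int_{\mathbb R}\big(\varepsilon^{-4}\|\dot f_t\|^2+\|\omega f_t\|^2\big)\,dt.$$

For $\tau>0$ put $U=\int_0^\tau V(\Phi_t)\,dt$ and $Z=\mathbb E_{\mathbb P}e^{-U}$. Apply Jensen's inequality and the Feynman–Kac formula to $\langle F,e^{-\tau(\mathbb F+\min(V,n))}F\rangle$, and let $n\to\infty$. This gives
$$\exp\Big(-\tau\Big(\mathbb F[F]+\int VF^2\,d\gamma\Big)\Big)\le\|F\|_\infty^2\,Z.$$
In particular $Z>0$. The measure $\mathbb Q=Z^{-1}e^{-U}\mathbb P$ has bounded density. In Talagrand's coupling, almost surely $G_t+f_t\in\mathcal A$ for almost every $t\in[0,\tau]$. Hence
$$-\log Z=\mathbb E_{\mathbb Q}U+\operatorname{Ent}(\mathbb Q|\mathbb P)\ge\mathbb E\int_0^\tau\Big(V(G_t+f_t)+\tfrac12\|\omega f_t\|^2\Big)dt\ge\tau\int W\,d\gamma.$$
Combine the two displays and let $\tau\to\infty$. ∎

### Reduction to the field

Define
$$V_L(\Phi)=\inf\big\{\tfrac12\|\nabla v\|^2+\langle v^2,\Phi\rangle:\ v\in H^1_0(\mathcal B_L),\ v\ge0,\ \|v\|=1\big\}.$$
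This function is continuous on $\mathcal X$, and $|V_L|\le C+M$. Let $\mathbb K[F]=\mathbb F[F]+\int V_LF^2\,d\gamma$. Write $\inf\mathbb K$ for the infimum over bounded normalized $F$ in the form domain. We claim that
$$\inf\operatorname{spec}\mathsf H\ge\inf\mathbb K-C\varepsilon^4.\tag{4.5}$$

Indeed, $\mathsf H$ is the average of the $N$ operators $p_j^2/2+\Phi(x_j)+\mathbb F$, so it suffices to bound one of them. Localize $x_j$ with the family $\chi(x_j-a)$, $a\in\mathbb R^3$, where $\chi\in C_c^\infty(\mathcal B_L)$ is normalized and $\|\nabla\chi\|\le C/L$. This costs $CL^{-2}=C\varepsilon^4$. By translation invariance we may take $a=0$, and then $p_j^2/2+\Phi(x_j)\ge V_L(\Phi)$. Since bounded wave functions are a form core, (4.5) follows.

By (3.2), for all $G\in\mathcal X$ and $f\in\mathfrak h$,
$$V_L(G+f)+\tfrac12\|\omega f\|^2\ge\inf_v\big\{\mathcal E_m(v)+\langle v^2,G\rangle\big\}\ge e(m)-M(G),\tag{4.6}$$
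where $v$ ranges over the functions in the definition of $V_L$.

**Proof of Theorem 2(a).** We have $\mathcal E_m(v)\ge\mathcal E_0(v)\ge\frac14\|\nabla v\|^2-C$ and $e(m)\le0$. So every $v$ in (4.6) satisfies
$$|\langle v^2,G\rangle|\le C\|G\|_*\big(1+\mathcal E_m(v)-e(m)\big).$$
For $G\notin\mathcal Z$, the middle term of (4.6) is therefore at least $e(m)-C\|G\|_*$. Lemmas 4 and 5, with $\mathcal A=\mathcal X$, give $\inf\mathbb K\ge e(m)-C\varepsilon\ell$.

The same argument applies to every smaller cutoff. With (4.5) and $Q_\Lambda\ge0$, this proves (a) for $\Lambda\le\lambda K$. For larger $\Lambda$ use (4.1). ∎

## 5. Fields near a minimizer

From now on $0<m\le m_0$ and $\rho=u^2$. For $\psi\in\mathcal X$ write $S_y[\psi]=2\langle u_y\psi,R_yu_y\psi\rangle$ and $S[\psi]=S_0[\psi]$.

We use the standard formula for the ground-state energy of a quadratic Hamiltonian (see [D]). Suppose $\omega>0$ is bounded with bounded inverse, and $X\ge0$ is real and trace class with $X\le s\omega^2$ for some $s<1$. Let $\varphi$ be the time-zero field, of covariance $(2\omega)^{-1}$. Then
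$$\inf\operatorname{spec}\big(d\Gamma(\omega)-\tfrac12\langle\varphi,X\varphi\rangle\big)=\tfrac12\operatorname{Tr}\big(\sqrt{\omega^2-X}-\omega\big).$$
Apply this on $\mathfrak h$ with $X=sPSP$, and use $\sqrt a-\sqrt b=\frac1\pi\int_0^\infty\log\frac{a+t^2}{b+t^2}\,dt$. For $\mathbb B_s=\mathbb F-\frac s2S[\Phi]$ we obtain
$$\inf\operatorname{spec}\mathbb B_s=\varepsilon^2B_K(s)\quad(0\le s<1),\qquad\mathbb B_1\ge\varepsilon^2B_K(1).\tag{5.1}$$
The second statement follows from the first by letting $s\uparrow1$. By translation invariance, both hold with $S_y$ in place of $S$.

**Lemma 6.** Let $y,z\in\mathcal B_{2L}$, $\psi\in\mathcal X$, $v\in H_0^1(\mathcal B_L)$ and $|a|\le1$. Then $\|u_y\|_+\le C$, and
$$\|v-au_y\|_+\le C\|v-au_y\|_{H^1}+C/L,\tag{5.2}$$
$$\|u_y\psi\|_{H^{-1}}+\|(x-y)u_y\psi\|_{H^{-1}}\le C\|\psi\|_*,\tag{5.3}$$
$$|\langle\rho_y-\rho_z,\psi\rangle|\le C\|\phi_y-\phi_z\|_*\|\psi\|_*.\tag{5.4}$$

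*Proof.* Lemma 2(2) gives $\|u_y\|_++\|\nabla u_y\|_+\le C$.

For (5.2), the weight $|x|/L$ is bounded on $\mathcal B_{3L}$. Outside that ball, $v=0$ and $|x|\le3|x-y|$.

For (5.3), test against $f\in H^1$ and write $fu_y=(\langle x-y\rangle^{-1}f)(\langle x-y\rangle u_y)$. The two factors have $\|\cdot\|_+$ norms at most $C\|f\|_{H^1}$ and $C$. The same argument applies to $(x-y)u_y$.

For (5.4), let $r=\min(1,|y-z|)$. Since $\|u_y-u_z\|_+\le Cr$, we have $|\langle\rho_y-\rho_z,\psi\rangle|\le Cr\|\psi\|_*$. Since $|\hat\rho|\ge c$ on a fixed ball about $0$,
$$cr^2\le\|\omega^{-1}(\rho_y-\rho_z)\|^2=\langle\rho_y-\rho_z,\phi_z-\phi_y\rangle\le Cr\|\phi_y-\phi_z\|_*.$$
Thus $r\le C\|\phi_y-\phi_z\|_*$, and (5.4) follows. ∎

**Lemma 7.** Let $\psi\in\mathcal X$, with $\eta=\|\psi\|_*$ below a small absolute constant.

1. For $y\in\mathcal B_{2L}$,
$$V_L(\phi_y+\psi)\ge\nu+\langle\rho_y,\psi\rangle-\tfrac12S_y[\psi]-C\eta^3-CL^{-2}.$$
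2. Let $v_\psi$ be the normalization of $u-R(u\psi)$. Then
$$\langle v_\psi,(h+\psi)v_\psi\rangle\le\nu+\langle\rho,\psi\rangle-\tfrac12S[\psi]+C\eta^3.$$

*Proof.* Put $\bar\psi=\langle\rho_y,\psi\rangle$. By Lemma 6, $|\bar\psi|\le C\eta$ and $S_y[\psi]\le C\eta^2$. For real $v=au_y+w$ with $w\perp u_y$,
$$\langle v,(h_y-\nu+\psi-\bar\psi)v\rangle=\langle w,(h_y-\nu)w\rangle+2a\langle w,u_y\psi\rangle+\langle w,(\psi-\bar\psi)w\rangle.\tag{5.5}$$

(1) Let $v\in H_0^1(\mathcal B_L)$ be normalized. By (5.2) and the spectral gap, the last term of (5.5) is at least $-C\eta\langle w,(h_y-\nu)w\rangle-CL^{-2}$. Completing the square then bounds (5.5) below by $-\frac12(1-C\eta)^{-1}S_y[\psi]-CL^{-2}$.

(2) Take $y=0$, $a=1$ and $w=-R(u\psi)$. By (5.3), $\|w\|_{H^1}\le C\eta$. The equation $(h-\nu)w=-(\psi-\bar\psi)u$ implies
$$(p^2/2-\nu)(x_jw)=-x_j(\psi-\bar\psi)u-x_j\phi w-\partial_jw.$$
The right side has $H^{-1}$ norm at most $C\eta$, and $\nu\le-c$. Hence $\|w\|_+\le C\eta$, and (5.5) equals $-\frac12S[\psi]+O(\eta^3)$. Dividing by $1+\|w\|^2$ proves the claim. ∎

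## 6. The lower bound

Set $\delta=\varepsilon^{4/5}$. Let $\mathcal Y\subset\mathcal B_{2L}$ be an $\varepsilon$-net of $\mathcal B_{2L}$ with $|\mathcal Y|\le C\varepsilon^{-9}$. Define
$$d_z(\Phi)=\|\Phi-\phi_z\|_*,\qquad d(\Phi)=\min_{y\in\mathcal Y}d_y(\Phi).$$
By (3.3), $d_z\ge d-C\varepsilon$ for every $z\in\mathcal B_{2L}$.

**Lemma 8.** Let $y\in\mathcal Y$ and $\mathcal A_y=\{d\ge\delta,\ d_y\le d+\delta\}$. Every bounded $F$ in the form domain that vanishes outside $\mathcal A_y$ satisfies $\mathbb K[F]\ge e(m)\|F\|^2$.

*Proof.* We verify the hypothesis of Lemma 5. Let $\Phi=G+f\in\mathcal A_y$ with $f\in\mathfrak h$. Suppose first that $g:=\|G\|_*\le\sqrt\varepsilon$. Let $v$ be as in the definition of $V_L$.

By Lemma 2(1) there is $z$ with $\mathcal E_m(v)\ge e(m)+cr^2$, where $r=\|v-u_z\|_{H^1}$. We may take $z\in\mathcal B_{2L}$. Indeed, otherwise $r\ge1/2$, so $\|v-u\|_{H^1}\le Cr$, and $z=0$ works with a smaller $c$.

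By (3.2), (3.3) and $\|\cdot\|_*\le C\|\omega\,\cdot\|$,
$$\tfrac12\|\nabla v\|^2+\langle v^2,f\rangle+\tfrac12\|\omega f\|^2\ge e(m)+c\big(r^2+\|f-\phi_z\|_*^2\big).$$
Writing $v^2-\rho_z=(v-u_z)(v+u_z)$ and using (5.2),
$$|\langle v^2-\rho_z,G\rangle|\le Cg(r+r^2+L^{-1}).$$
Also $\|f-\phi_z\|_*^2\ge\frac12d_z(\Phi)^2-g^2$. Since $g$ is small, these three estimates give
$$\tfrac12\|\nabla v\|^2+\langle v^2,\Phi\rangle+\tfrac12\|\omega f\|^2\ge e(m)+\langle\rho_z,G\rangle+c\,d_z^2-Cg^2-C\varepsilon^4.$$

We now replace $z$, which depends on $v$, by the fixed point $y$. Because $\Phi\in\mathcal A_y$, we have $d_z\ge d/2\ge\delta/2$ and $d_y\le2d\le4d_z$. Thus $\|\phi_y-\phi_z\|_*\le5d_z$, and (5.4) gives $\langle\rho_z,G\rangle\ge\langle\rho_y,G\rangle-Cgd_z$. Absorbing this error and taking the infimum over $v$, we find
$$V_L(G+f)+\tfrac12\|\omega f\|^2\ge e(m)+\langle\rho_y,G\rangle+c\delta^2-C\|G\|_*^2-C\varepsilon^4.$$

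Let $W(G)$ be the right side for $G\notin\mathcal Z$. For $G\in\mathcal Z$ let $W(G)=e(m)-M(G)$, which is allowed by (4.6). The term $\langle\rho_y,G\rangle$ has mean zero under $\gamma$ and is bounded by $C\|G\|_*$. Lemma 4 therefore gives
$$\int W\,d\gamma\ge e(m)+c\delta^2-C\varepsilon^2\ell^2\ge e(m).$$
Lemma 5 finishes the proof. ∎

**Proposition 9.** $\inf\operatorname{spec}\mathsf H\ge e(m)+\varepsilon^2B_K(1)-C\varepsilon^{12/5}\ell^2$.

*Proof.* Let $n=\lceil\ell\rceil$. For $y\in\mathcal Y$ put
$$a_y=\Big(1-\frac{d_y-d}\delta\Big)_+,\qquad\chi_y=\frac{a_y^n}{\big(\sum_{y'}a_{y'}^{2n}\big)^{1/2}}.$$
At least one $a_y$ equals $1$, so $\sum a_y^{2n}\ge1$. By (4.4) and Hölder's inequality,
$$\sum_y\|D\chi_y\|^2\le\frac{Cn^2}{\delta^2}\,\frac{\sum a_y^{2n-2}}{\sum a_y^{2n}}\le\frac{Cn^2}{\delta^2}|\mathcal Y|^{1/n}\le\frac{C\ell^2}{\delta^2}.$$
Fix smooth functions $\zeta_0,\zeta_1$ with $\zeta_0^2+\zeta_1^2=1$, where $\zeta_0=1$ on $[0,1]$ and $\zeta_0=0$ on $[2,\infty)$. For bounded normalized $F$ put $F_{y,i}=\chi_y\zeta_i(d/\delta)F$. By (4.2),
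$$\mathbb K[F]\ge\sum_{y,i}\mathbb K[F_{y,i}]-C\varepsilon^4\ell^2\delta^{-2}.$$

The piece $F_{y,1}$ vanishes outside $\mathcal A_y$. By Lemma 8 and $B_K(1)\le0$,
$$\mathbb K[F_{y,1}]\ge\big(e(m)+\varepsilon^2B_K(1)\big)\|F_{y,1}\|^2.$$

The piece $F_{y,0}$ vanishes unless $d_y\le3\delta$. Since $\|\rho\|\le C$,
$$\|\phi-P\phi\|_\infty+\|\omega(\phi-P\phi)\|\le CK^{-1/2}.\tag{6.1}$$
Apply the shift (4.3) with $f=P\phi_y$. The shifted state vanishes unless $\|\Phi\|_*\le4\delta$, and $\mathbb K$ becomes
$$\mathbb F-\langle\rho_y,\Phi\rangle+\tfrac12\|\omega P\phi\|^2+V_L(P\phi_y+\Phi).$$
By (6.1), Lemma 7(1) and Lemma 2(5), on such states this is at least $e(m)+\mathbb F-\frac12S_y[\Phi]-C\delta^3$. Now (5.1) gives
$$\mathbb K[F_{y,0}]\ge\big(e(m)+\varepsilon^2B_K(1)-C\delta^3\big)\|F_{y,0}\|^2.$$
Sum over $y$ and $i$, use $\delta^3=\varepsilon^4\delta^{-2}=\varepsilon^{12/5}$, and apply (4.5). ∎

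## 7. The upper bound

**Proposition 10.** $\inf\operatorname{spec}\mathsf H\le e(m)+\varepsilon^2B_K(1)+C\varepsilon^{12/5}\ell^2+CN\varepsilon^4$.

*Proof.* **Step 1: a localized field state.** Let $\sqrt\eta=C_2\,\ell\,\varepsilon^{2/5}$, with $C_2$ a large constant. We have $\mathbb B_{1-\eta}=(1-\eta)\mathbb B_1+\eta\mathbb F$. By (5.1) and Lemma 3(2), there is a bounded normalized $F_0$ with
$$(1-\eta)\big(\mathbb B_1[F_0]-\varepsilon^2B_K(1)\big)+\eta\,\mathbb F[F_0]\le C\varepsilon^2\sqrt\eta\,\ell.\tag{7.1}$$
Both terms on the left are nonnegative.

For small $c$, Lemma 5 applies with $\mathcal A=\mathcal X$, $V=-c\|\Phi\|_*^2$ and $W=-2c\|G\|_*^2$. Together with Lemma 4 and (7.1), it gives
$$\int\|\Phi\|_*^2F_0^2\,d\gamma\le C\,\mathbb F[F_0]+C\varepsilon^2\ell^2\le\frac C{C_2}\delta^2+C\varepsilon^2\ell^2\le\frac{\delta^2}2,$$
once $C_2$ is fixed large enough and $\varepsilon$ is small. So $\zeta_0(\|\Phi\|_*/\delta)F_0$ has squared norm at least $1/2$. Let $F$ be its normalization.

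The state $F$ vanishes unless $\|\Phi\|_*\le2\delta$. Apply (4.2) to the nonnegative form $\mathbb B_1-\varepsilon^2B_K(1)$ and drop the other localized piece. With (7.1) this gives
$$\mathbb B_1[F]\le\varepsilon^2B_K(1)+C\varepsilon^2\sqrt\eta\,\ell+C\varepsilon^4\delta^{-2}\le\varepsilon^2B_K(1)+C\varepsilon^{12/5}\ell^2.\tag{7.2}$$

**Step 2: adding the particles.** Apply the shift (4.3) with $f=P\phi$. By (6.1), the shifted operator $\mathsf H$ is at most
$$\frac1N\sum_j\Big(\frac{p_j^2}2+\phi(x_j)+\Phi(x_j)\Big)+\mathbb F-\langle\rho,\Phi\rangle+\tfrac12\|\omega\phi\|^2+CK^{-1/2}.$$
We test it with the normalized state $\Psi=F(\Phi)\prod_jv_\Phi(x_j)$, where $v_\Phi$ is defined in Lemma 7(2).

The function $v_\Phi$ is real and normalized, so its derivatives in $\Phi$ are orthogonal to it. Hence
$$\int\|D\Psi\|^2\,dx_1\cdots dx_N=\|DF\|^2+NF^2\|Dv_\Phi\|_{\rm HS}^2.$$
Since $\|u-R(u\Phi)\|\ge1$, normalizing does not increase derivatives. Therefore
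$$\|Dv_\Phi\|_{\rm HS}\le\|Ru\|_{\rm HS}\le C\|(1+p^2)^{-1}u\|_{\rm HS}\le C,$$
where $u$ acts by multiplication. Thus $\langle\Psi,\mathbb F\Psi\rangle\le\mathbb F[F]+CN\varepsilon^4$.

By Lemma 7(2) and Lemma 2(5), the total energy is at most $e(m)+\mathbb B_1[F]+C\delta^3+CN\varepsilon^4$. Inserting (7.2) completes the proof. ∎

## 8. Completion of the proofs

**Proof of Theorem 1.** We have $N\lambda^2\varepsilon^2=\lambda$ and $N^2\lambda^2\varepsilon^4=1$. By (4.1) and (2.2),
$$E=N\lambda^2\inf\operatorname{spec}\mathsf H+\frac\lambda{2\pi^2}\big(\log(\lambda K)-q(\mu)\big)+O(\lambda\varepsilon).$$
Propositions 9 and 10 and Lemma 3(1) give
$$N\lambda^2\inf\operatorname{spec}\mathsf H=N\lambda^2e(m)+b(m)\lambda-\frac\lambda{2\pi^2}\log K+\mathcal R',$$
with $-C\lambda\varepsilon^{2/5}\ell^2\le\mathcal R'\le C\lambda\varepsilon^{2/5}\ell^2+C$. The terms in $\log K$ cancel, and $\varepsilon^{2/5}=(N\lambda)^{-1/5}$. The expansions of $e$ and $b$ are Lemma 2(5) and Lemma 3(3). ∎

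**Proof of Theorem 2(b).** Let $\lambda$ be large and $m\le m_0$. Theorem 1, the bound on $q$ in (2.2), and $e(m)\ge e(0)$ give
$$E-N\lambda^2e(0)\ge\lambda\Big(\frac1{2\pi^2}\log\frac1{m+2/\lambda}-C\Big).$$
Choose a small constant $m_1\in(0,m_0]$ such that the right side is nonnegative for all $m\le m_1$ and all large $\lambda$.

For $m\ge m_1$, monotonicity and Lemma 2(5) give $e(m)\ge e(m_1)>e(0)$. In this range Theorem 2(a) yields $E\ge N\lambda^2e(0)$ for large $\lambda$. Since $N\lambda^2e(0)=8\pi^4E_{\rm P}\alpha^2N^3$, the proof is complete. ∎
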